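\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{con}[prop]{Construction}
\newtheorem{rmk}[prop]{Remark}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}{\nolinebreak$\Box$\end{trivlist}}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
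\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}

\title{{\bf\LARGE Resolving Stacks by Schemes:}\\
{\bf\Large The 2-category of derived stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove that every stack, higher or derived, receives a morphism from a scheme which no stack locally of finite presentation can distinguish from an isomorphism, even after base change. We deduce that higher stacks of bounded size form a localization of an ordinary category of schemes, and that the 2-category of derived stacks is equivalent to the 2-category of groupoid-valued functors on derived schemes which satisfy four axioms of Eilenberg--Steenrod type. So 2-categories suffice for derived moduli problems, as Behrend proposed, once non-affine test schemes are admitted. With affine test schemes alone no finite categorical level suffices, and Behrend's 2-category of differential graded schemes does not come from a simplicial model category with the expected homotopy sheaves.
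\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our aim is to determine how much higher category theory is needed to describe a moduli problem in derived geometry.

Behrend~\cite{Be} proposed that a 2-category is enough. He replaced each space of morphisms between differential graded algebras by its fundamental groupoid, and constructed differential graded schemes as sheaves of groupoids. He wanted fibered products to be derived tensor products, and derived moduli spaces to be characterized by a universal mapping property in this 2-category. The theory now in use, due to To\"en--Vezzosi and Lurie, keeps all higher homotopies, and truncation is understood to destroy information (see the introduction of~\cite{HAG}).

We show that this loss comes from the use of {\em affine} test objects. On all schemes, a truncated functor of points determines the stack, and one can say exactly which groupoid-valued functors occur. The reason is geometric: as far as finitely presented invariants can tell, every stack is a scheme.

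We work over any commutative ring $k$, in two parallel cases. In the {\em classical case}, `algebra' and `scheme' have their usual meaning. In the {\em derived case} they mean simplicial commutative algebra and derived scheme. A {\em stack} is an \'etale sheaf of spaces which is a small colimit of affine schemes. It is a {\em $\kappa$-stack} if it commutes with $\kappa$-filtered colimits of algebras, where $\kappa$ is an uncountable regular cardinal. A stack locally of finite presentation is a $\kappa$-stack for every $\kappa$. No stack is assumed algebraic.

\begin{main}\label{A}
For every stack $X$ and every $\kappa$ there exist a scheme $T$ and a morphism $T\to X$ such that
$$\Map(X',Y)\longrightarrow\Map(T\times_XX',Y)$$
is an equivalence for all morphisms $X'\to X$ and all $\kappa$-stacks $Y$.
\end{main}

For example, given an affine algebraic group $G$ over a field, there is an ordinary scheme whose tensor category of vector bundles is the category of representations of $G$, and which has the perfect complexes, the torsors under algebraic groups and the \'etale cohomology of $BG$.

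\begin{main}\label{B}
The $\infty$-category of $\kappa$-stacks is a localization of a full subcategory of the category of schemes.
\end{main}

In the classical case this is a localization of an ordinary category. Next we truncate. For a stack $Y$ let $\tau_{\le n}Y$ be the functor on all schemes which sends $S$ to the $n$-truncation of the space $Y(S)$. We do not sheafify it. Thus $\tau_{\le0}Y=\pi_0Y$ is the functor of isomorphism classes, and $\tau_{\le1}Y=\Pi_1Y$ takes values in groupoids.

\begin{main}\label{C}
(i) For all stacks $X$, $Y$ and all $n\ge0$ we have
$$\tau_{\le n}\Map(X,Y)\simeq\Nat(\tau_{\le n}X,\tau_{\le n}Y)\,.$$

(ii) A groupoid-valued functor on schemes is of the form $\Pi_1Y$, for a stack $Y$, if and only if it satisfies the axioms of sums, Mayer--Vietoris, invariance and size of Definition~\ref{brown}. Hence $\Pi_1$ is an equivalence from the homotopy 2-category of stacks to the 2-category of these functors.
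\end{main}

So a moduli problem which specifies only families and isomorphisms, and obeys the axioms, is the truncation of a stack with all its higher homotopies, and this stack is unique. In the derived case the test objects, derived schemes, are taken as given. Part~(ii) fails with sets in place of groupoids (Remark~\ref{sets}). Both parts depend on non-affine test objects:

\begin{main}\label{D}
Let $k$ be a field of characteristic zero.

(i) For every $n$ there are non-equivalent separated derived schemes $X_0$, $X_1$ of finite presentation such that $\tau_{\le n}X_0\simeq\tau_{\le n}X_1$ on affine derived schemes.

(ii) There is a differential graded scheme in the sense of\/~\cite{Be} which comes from no derived algebraic space. No $\infty$-category underlies the 2-category of differential graded schemes compatibly with the affine mapping spaces and the homotopy sheaves of\/~\cite{Be}.
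\end{main}

The last assertion is made precise in Theorem~\ref{nomodel}. It gives a negative answer to the question, raised in the introduction of~\cite{Be}, whether a simplicial model category underlies that theory. To\"en and Vezzosi state without proof, in the introduction of~\cite{HAG}, that the functor from derived stacks to Behrend's sheaves is neither injective on isomorphism classes nor essentially surjective. Theorem~\ref{D} confirms this with geometric examples.

\subsubsection*{Overview of the construction}

Write $X$ as a colimit of affine schemes $U_\sigma$. A colimit of schemes is a scheme if the diagram is a gluing datum, so we want to replace the morphisms of the diagram by open immersions.

In topology this is done by Milnor's join construction~\cite{Mi}, using barycentric coordinates. We use an algebraic join, in which each barycentric coordinate is replaced by an infinite block of variables, and we keep the open subscheme on which some variable is non-zero. Discarding a locus of high codimension is the method by which Totaro approximates $BG$~\cite{To}. We prove that in codimension $\kappa^{+\omega}$ it has no effect on any $\kappa$-stack (Proposition~\ref{hartogs}). This Hartogs theorem is a relative of the Babylonian tower theorems for vector bundles~\cite{BV,Fl}. The counting argument behind it is in the spirit of Kuratowski's free set theorem~\cite{Ku}.

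The resulting scheme is not yet the one we want, because the new variables are non-constant functions on it. They do no harm for $\aaa^1$-invariant theories, but we allow all stacks. We remove them by {\em pinching}. The simplest pinching is the subring of $k[x,y]$ spanned by the monomials in which $x$ occurs only together with $y$. It collapses the $x$-axis to a point and changes nothing where $y\ne0$. We construct a large family of pinchings with two properties:

$\bullet$ any small set of variables is collapsed by one of them;

$\bullet$ after finitely many have been carried out, any further one changes the scheme only in codimension $\kappa^{+\omega}$.

By the second property all the pinched schemes can be glued along dense enough open subschemes, and the result computes their filtered colimit. By the first property the auxiliary variables are invisible in this colimit.

The scheme $T$ is large and not quasi-separated. The latter cannot be avoided (Remark~\ref{notqs}). Theorem~\ref{A} is an algebraic counterpart of the theorem of Kan and Thurston~\cite{KT} and of Noohi's classifying spaces of topological stacks~\cite{No}.

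Theorem~\ref{A} extends functors from schemes to stacks, and turns pushouts of stacks into Mayer--Vietoris squares of schemes. This reduces Theorem~\ref{C}(ii) to Brown representability~\cite{Br} in the 2-categorical form proved by Nguyen, Raptis and Schrade~\cite{NRS}; see also Carlson~\cite{Ca} and Kaledin~\cite{Ka}. The closest earlier work to Theorem~\ref{C}(i) is that of Lieblich and Osserman~\cite{LO}, who reconstructed many algebraic stacks from their functors of isomorphism classes.

\subsubsection*{Outline of the paper}

Section~\ref{sec.acyc} introduces acyclic morphisms and proves the Hartogs theorem. Section~\ref{sec.res} contains the construction and the proofs of Theorems~\ref{A} and~\ref{B}. In Section~\ref{sec.trunc} we prove Theorem~\ref{C} and describe derived fibered products in 2-categorical terms. We also show that open subschemes of affine schemes already suffice to determine a stack. Section~\ref{sec.aff}, which is independent of the others, proves Theorem~\ref{D}.

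\subsubsection*{Notation}

We use the language of~\cite{HTT}. Limits and colimits are homotopy limits and colimits, and colimits of schemes are formed in stacks. The letters $\kappa$, $\mu$, $\nu$ denote uncountable regular cardinals. Schemes are subject to no finiteness or separation condition. Localizations of large categories, and limits over them, are formed in a larger universe.

\section{Acyclic morphisms}\label{sec.acyc}

\subsection{Stacks}

\begin{defn}
A {\bf $\kappa$-stack} over an algebra $A$ is a functor from $A$-algebras to spaces which satisfies \'etale descent and commutes with $\kappa$-filtered colimits. The $\kappa$-stacks over $k$ form the $\infty$-category $\St_\kappa$. A {\bf stack} is an object of $\St=\bigcup_\kappa\St_\kappa$.
\end{defn}

An affine \'etale cover of a filtered colimit of algebras is defined at some stage, and $\kappa$-filtered colimits commute with the countable limits that express descent. So the $\kappa$-stacks are the left Kan extensions of the sheaves on the small site of spectra of $\kappa$-compact algebras. It follows that $\St_\kappa$ is an $\infty$-topos and that the inclusions $\St_\kappa\subset\St_\mu$ preserve small colimits and finite limits. Hence colimits in $\St$ commute with base change, and every stack is a small colimit of affine schemes.

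Schemes form a full subcategory $\Sch\subset\St$. A scheme with an open cover is the colimit of the finite intersections of the cover, indexed by the finite non-empty sets of indices.

We write $Y(X)=\Map(X,Y)$. If $Y$ is a stack over $A$, this means morphisms over $A$.

\subsection{Equivalences over a base}

\begin{defn}
A morphism $Z'\to Z$ of stacks over a stack $X$ is a {\bf $\kappa$-equivalence over $X$} if, for every $\spec A\to X$ and every $\kappa$-stack $Y$ over $A$, the map
$$Y(Z_A)\longrightarrow Y(Z'_A)$$
is an equivalence. Here $Z_A=Z\times_X\spec A$. A morphism $Z\to X$ is {\bf $\kappa$-acyclic} if it is a $\kappa$-equivalence over $X$.
\end{defn}

\begin{lem}\label{formal}
(i) The $\kappa$-equivalences over $X$ have the two-out-of-three property. They are closed under small colimits of morphisms, and hence under cobase change.

(ii) Base change along $X'\to X$ takes them to $\kappa$-equivalences over $X'$.

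(iii) Given $X\to X_0$, every $\kappa$-equivalence over $X$ is one over $X_0$.

(iv) The $\kappa$-acyclic morphisms are closed under base change, composition and small colimits.
\end{lem}
\begin{pf}
Part~(i) holds because $Z\mapsto Y(Z_A)$ takes colimits to limits, and (ii) is clear. For (iii), let $\spec A\to X_0$ and a $\kappa$-stack $Y$ over $A$ be given. Write $X\times_{X_0}\spec A=\colim_j\spec A_j$. Then
$$Y(Z\times_{X_0}\spec A)=\lim_jY(Z\times_X\spec A_j)\,,$$
and $Y$ restricts to a $\kappa$-stack over each $A_j$. This proves (iii). In (iv), base change and composition follow from (i)--(iii). Given a diagram of $\kappa$-acyclic morphisms $Z_j\to X_j$, each is a $\kappa$-equivalence over $\colim X_j$ by (iii), and so is their colimit by (i).
\end{pf}

By (iii) with $X_0=\spec k$, a $\kappa$-acyclic morphism $Z\to X$ induces an equivalence $Y(X)\to Y(Z)$ for every $Y\in\St_\kappa$. So Theorem~\ref{A} follows if every stack receives a $\kappa$-acyclic morphism from a scheme.

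\subsection{Hartogs' theorem}

Fix $\kappa$. Put $\kappa_0=\kappa$, let $\kappa_{n+1}$ be the successor of $\kappa_n$, and let
$$\lambda=\sup_n\kappa_n\,.$$

A {\em lifting problem} for a map of spaces is a morphism of arrows from $S^{j-1}\subset D^j$ to that map, for some $j\ge0$, where $S^{-1}$ is empty. It is {\em solvable} if the square has a diagonal up to homotopy. A lifting problem which factors through an identity arrow is solvable.

\begin{lem}\label{tower}
Let $\Phi\to\lim_n\Phi_n$ be a map from a space to the limit of a tower of spaces. Suppose that, for all $n$, every lifting problem for $\Phi\to\Phi_{n+1}$ induces a solvable lifting problem for $\Phi\to\Phi_n$. Then $\Phi\to\lim\Phi_n$ is an equivalence.
\end{lem}
\begin{pf}
The fiber over a point of the limit is $\lim\Psi_n$, where $\Psi_n$ is the corresponding fiber of $\Phi\to\Phi_n$. By hypothesis each $\Psi_n$ is non-empty, and every sphere in $\Psi_{n+1}$, including $S^0$, bounds a disc in $\Psi_n$. So $\lim\pi_0\Psi_n$ is a point, and $\lim\Psi_n$ is non-empty. After the choice of a base point, all the towers $\pi_j\Psi_n$ have trivial transition maps. By the Milnor exact sequences, $\lim\Psi_n$ is contractible.
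\end{pf}

We combine this with the fact that a section involves few variables. Let $Y$ be a functor on algebras which commutes with $\kappa$-filtered colimits. Let $(R_d)$ be a diagram of algebras indexed by a poset of cardinality at most $\kappa_n$. Suppose it is the colimit of diagrams $(R^N_d)$, where $N$ runs through the subsets of cardinality at most $\kappa_n$ of some set, or through those which contain a given such subset. These $N$ form a $\kappa_{n+1}$-filtered poset, so
\begin{equation}\label{support}
\lim_dY(R_d)=\colim_N\,\lim_dY(R_d^N)\,.
\end{equation}
Note also that a lifting problem for a filtered colimit of maps comes from one of these maps.

\begin{prop}[Hartogs]\label{hartogs}
Let $\Lambda$ be a set of cardinality $\lambda$. Then $\aaa^\Lambda\setminus0\to\aaa^\Lambda$ is a $\kappa$-equivalence over $\spec k$.
\end{prop}
\begin{pf}
Let $Y$ be a $\kappa$-stack over $A$ and put $V=\aaa^\Lambda_A$. Write $\Lambda$ as an increasing union of subsets $\Lambda_n$ of cardinality $\kappa_n$, and let $W_n=\bigcup_{v\in\Lambda_n}D(x_v)\subset V$. Then $Y(V\setminus0)=\lim Y(W_n)$. We check the hypothesis of Lemma~\ref{tower}.

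Take a lifting problem for $Y(V)\to Y(W_{n+1})$, and let $\gamma$ be the induced problem for $Y(V)\to Y(W_n)$. For $N\supset\Lambda_n$, the subscheme $W_n$ is the preimage of the analogous open subscheme $W_n^N\subset\aaa^N_A$. It is the colimit of $\kappa_n$ affine schemes, the finite intersections of the $D(x_v)$. By~(\ref{support}), $\gamma$ is pulled back from $W^N_n\subset\aaa_A^N$ for some $N$ of cardinality $\kappa_n$.

Choose $v\in\Lambda_{n+1}\setminus N$, and let $e:V\to V$ replace the coordinate $x_v$ by $1$. This is a morphism over $\aaa^N_A$. So it preserves $W_n$, and $e^*\gamma\simeq\gamma$. On the other hand, $e$ maps $V$ into $W_{n+1}$. So the composite
$$(W_n\subset V)\stackrel{e}{\longrightarrow}(W_n\subset V)\longrightarrow(W_{n+1}\subset V)$$
factors through $(V\subset V)$. Therefore $e^*\gamma$ is solvable.
\end{pf}

\begin{cor}\label{hartogs2}
Let $S$ be an affine scheme, let $|\Lambda|=\lambda$, and let $W\subset\aaa^\Lambda_S$ be an open subscheme which contains the complement of the zero section. For every open subscheme $O\subset\aaa_S^\Lambda$, the inclusion $O\cap W\to O$ is a $\kappa$-equivalence over $S$.
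\end{cor}
\begin{pf}
First let $O=\aaa^\Lambda_S$. We have $W=(\aaa^\Lambda_S\setminus0)\cup\aaa^\Lambda_{S'}$ for an open subscheme $S'\subset S$. So $\aaa_S^\Lambda\setminus0\to W$ is a cobase change of $\aaa^\Lambda_{S'}\setminus0\to\aaa^\Lambda_{S'}$. The claim follows from Proposition~\ref{hartogs} and Lemma~\ref{formal}.

Next let $O=D(f)$. Since $f$ involves only finitely many variables, $O=\aaa^{\Lambda'}_{S''}$ for a cofinite subset $\Lambda'\subset\Lambda$ and an affine $S$-scheme $S''$. The subscheme $O\cap W$ contains the complement of its zero section, so the first case applies. A general $O$ is a colimit of principal open subschemes.
\end{pf}

\section{Resolution by schemes}\label{sec.res}

\subsection{Presentations}

We use the following result \cite[Tag 02MD]{Ker}: for every small $\infty$-category $\cC$ there are a poset $I$ and a {\em universally localizing} functor $I\to\cC$, that is, one all of whose base changes are localizations. Recall that localizations are cofinal.

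\begin{lem}\label{present}
Let $(X_d)_{d\in D}$ be a diagram of stacks indexed by a small poset. There are a poset $I$, a monotone map $\pi:I\to D$ and a diagram of affine schemes $(U_i)_{i\in I}$ such that, naturally in $d$,
$$X_d=\colim_{i\in I_d}U_i\,,\qquad\text{where } I_d=\{i\mid\pi(i)\le d\}\,.$$
\end{lem}
\begin{pf}
Choose $\mu$ such that all $X_d$ lie in $\St_\mu$. Let $\cC$ be the $\infty$-category of pairs $(d,S\to X_d)$, where $S$ is the spectrum of a $\mu$-compact algebra. The projection $\cC\to D$ is a cocartesian fibration, so its fiber over $d$ is cofinal in the preimage $\cC_{\le d}$ of $\{e\mid e\le d\}$. Hence $X_d$ is the colimit of the schemes $S$ over $\cC_{\le d}$. Choose a universally localizing functor $I\to\cC$. Its base change $I_d\to\cC_{\le d}$ is cofinal.
\end{pf}

Fix such a presentation and write $U_i=\spec A_i$. In the derived case we take $(A_i)$ to be a strict diagram of simplicial algebras, which is possible by \cite[4.2.4.4]{HTT}. The constructions with algebras below are then made in each simplicial degree.

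For a finite non-empty subset $\sigma\subset I$, put $A_\sigma=A_{\min\sigma}$ if $\sigma$ is totally ordered, and $A_\sigma=0$ otherwise. Let $U_\sigma=\spec A_\sigma$. An inclusion $\sigma\subset\sigma'$ gives a homomorphism $A_\sigma\to A_{\sigma'}$. We have
\begin{equation}\label{subdiv}
X_d=\colim_{\sigma\subset I_d}U_\sigma\,.
\end{equation}
Indeed, the map $\sigma\mapsto\min\sigma$ from chains in $I_d$, ordered by reverse inclusion, to $I_d$ is cofinal, because the chains with minimum $\ge i$ form the subdivision of a poset with a least element. Extending the diagram from chains to all $\sigma$ by the empty scheme is a left Kan extension, and does not change the colimit.

\subsection{Pinched algebras}

\begin{con}
Let $B$ be a set of cardinality $\lambda$, disjoint from $I$. The elements of $I\sqcup B$ are called {\em colours}. Introduce a variable
$$x_{c,H}$$
for every colour $c$ and every finite subset $H\subset B$. For a monomial $m$ in these variables, let $c(m)$ be the set of the colours of its variables, and let $H(m)$ be the intersection of their sets $H$. In particular $c(1)=\emptyset$ and $H(1)=B$. For a finite subset $F\subset B$ put
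$$M_F=\{m\mid F\subset c(m)\cup H(m)\}\,.$$
This is a monoid, since $c(mm')=c(m)\cup c(m')$ and $H(mm')=H(m)\cap H(m')$. Define
$$R_{\sigma,F}=\bigoplus_{m\in M_F}A_{\sigma\cup(c(m)\cap I)}\cdot m\,,\qquad V_{\sigma,F}=\spec R_{\sigma,F}\,.$$
To multiply $a\,m$ and $a'm'$, one maps $a$ and $a'$ to the coefficient algebra of $mm'$. Then $R_{\sigma,F}$ is an $A_\sigma$-algebra, augmented by the projection to the coefficient of~$1$. For $\sigma\subset\sigma'$ and $F\supset F'$ there is a homomorphism $R_{\sigma,F}\to R_{\sigma',F'}$, and these form a strictly commutative diagram.
\end{con}

Each $b\in F$ imposes one pinching: where the variables of colour $b$ vanish, all the $x_{c,H}$ with $b\notin H$ are collapsed. The variables with $b\in H$ are spared. The first property we need is that the pinchings together collapse everything.

\begin{prop}\label{contract}
For every $\sigma$, the morphism $\colim_FV_{\sigma,F}\to U_\sigma$ is $\kappa$-acyclic.
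\end{prop}
\begin{pf}
Let $A$ be an $A_\sigma$-algebra and $Y$ a $\kappa$-stack over $A$. The functor $Y'=Y(A\otimes_{A_\sigma}-)$ on $A_\sigma$-algebras commutes with $\kappa$-filtered colimits. Abbreviate $R_F=R_{\sigma,F}$. Write $B$ as an increasing union of subsets $B_n$ of cardinality $\kappa_n$, and put
$$\Phi=Y'(A_\sigma)\,,\qquad\Phi_n=\lim_{F\subset B_n}Y'(R_F)\,.$$
We must show that $\Phi\to\lim\Phi_n$ is an equivalence, and we use Lemma~\ref{tower}.

Take a lifting problem for $\Phi\to\Phi_{n+1}$, and let $\gamma$ be the induced problem for $\Phi\to\Phi_n$. For a set $N$ of variables, let $R_F^N\subset R_F$ be the sum of the terms whose monomial involves only variables from $N$. By~(\ref{support}), $\gamma$ comes from $\Phi\to\lim_{F\subset B_n}Y'(R^N_F)$ for some $N$ of cardinality at most $\kappa_n$. Let $e:R_F\to R_F$ be the projection onto $R_F^N$. It is a homomorphism of $A_\sigma$-algebras, natural in $F$, and it is the identity on $R^N_F$. So $e_*\gamma\simeq\gamma$.

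Each variable $x_{c,H}$ mentions only the finitely many colours in $\{c\}\cup H$. So we can choose $b\in B_{n+1}$ which is mentioned by no variable of $N$. A monomial $m\ne1$ in the variables of $N$ has $b\notin c(m)\cup H(m)$, and so does not lie in $M_{F\cup\{b\}}$. Thus the composite
$$R_{F\cup\{b\}}\longrightarrow R_F\stackrel{e}{\longrightarrow}R_F$$
is the augmentation followed by the unit. The map $\Phi_{n+1}\to\Phi_n$ factors through $\lim_{F\subset B_n}Y'(R_{F\cup\{b\}})$. Hence its composite with $e_*$ factors, as a map under $\Phi$, through $\lim_{F\subset B_n}Y'(A_\sigma)=\Phi$. Therefore $e_*\gamma$ is solvable.
\end{pf}

The second property is that the transition morphisms are isomorphisms over large open subschemes. For a finite set $E$ of colours, put
$$V_{\sigma,F}(E)=\bigcup_{m\in M_F,\ E\subset c(m)}D(m)\ \subset\ V_{\sigma,F}\,.$$
Then $V_{\sigma,F}(\emptyset)=V_{\sigma,F}$ and
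\begin{equation}\label{meet}
V_{\sigma,F}(E\cup E')=V_{\sigma,F}(E)\cap V_{\sigma,F}(E')\,.
\end{equation}

\begin{lem}\label{opens}
(i) Let $\sigma\subset\sigma'$ and $F\supset F'$, and let $E$ contain $\sigma'\setminus\sigma$ and $F\setminus F'$. Then $V_{\sigma',F'}\to V_{\sigma,F}$ restricts to an isomorphism $V_{\sigma',F'}(E)\to V_{\sigma,F}(E)$.

(ii) If $E\subset\sigma\cup(B\setminus F)$, then $V_{\sigma,F}(E)\to V_{\sigma,F}$ is a $\kappa$-equivalence over $U_\sigma$.
\end{lem}
\begin{pf}
(i) A monomial $m$ with $E\subset c(m)$ lies in $M_F$ if and only if it lies in $M_{F'}$, and it has the same coefficient algebra in $R_{\sigma,F}$ as in $R_{\sigma',F'}$. In each of the two algebras the terms with such monomials form an ideal, and $R_{\sigma,F}\to R_{\sigma',F'}$ identifies these ideals. So it becomes an isomorphism when any such $m$ is inverted.

(ii) Let $c\in E$. Consider the variables $x=x_{c,H}$ with $H\supset F$; there are $\lambda$ of them. Since $c\notin F$ and $F\subset H$, a monomial $m$ lies in $M_F$ if and only if $mx$ does. Since $c\in\sigma\cup B$, the two have the same coefficient algebra. Hence $R_{\sigma,F}$ is a polynomial algebra in these variables over the $A_\sigma$-subalgebra of terms which do not involve them. The open subscheme $V_{\sigma,F}(\{c\})$ contains every $D(x)$. By Corollary~\ref{hartogs2}, formula~(\ref{meet}) and Lemma~\ref{formal}(iii), the inclusion $V_{\sigma,F}(E)\to V_{\sigma,F}(E\setminus\{c\})$ is a $\kappa$-equivalence over $U_\sigma$. Now use induction on $|E|$.
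\end{pf}

\subsection{Gluing}

We prove Theorem~\ref{A} for diagrams, since the applications need this.

\begin{them}[Resolution]\label{resolution}
Let $(X_d)_{d\in D}$ be a diagram of stacks indexed by a small poset. There is a scheme $T$ with open subschemes $T_d$, increasing with $d$, such that
$$T_d\cap T_{d'}=\bigcup_{e\le d,\,d'}T_e\,,$$
together with a morphism of diagrams $(T_d\to X_d)$ all of whose components are $\kappa$-acyclic.
\end{them}
\begin{pf}
A {\em chart} is a pair $(i,F)$, where $i\in I$ and $F\subset B$ is finite. For a finite non-empty set $\alpha=\{(i_1,F_1),\ldots,(i_r,F_r)\}$ of charts, put
$$\sigma_\alpha=\{i_1,\ldots,i_r\}\,,\qquad F_\alpha=\bigcap_sF_s\,,\qquad E_\alpha=\sigma_\alpha\cup\Big(\bigcup_sF_s\setminus F_\alpha\Big)\,,$$
$$V_\alpha=V_{\sigma_\alpha,F_\alpha}\,,\qquad O_\alpha=V_\alpha(E_\alpha)\,.$$
If $\alpha\subset\beta$, then $E_\beta$ contains $E_\alpha$, $\sigma_\beta\setminus\sigma_\alpha$ and $F_\alpha\setminus F_\beta$. By Lemma~\ref{opens}(i), the morphism $V_\beta\to V_\alpha$ restricts to an open immersion $O_\beta\to O_\alpha$ with image $V_\alpha(E_\beta)$. For $a\in\beta$ we have $E_\beta=\bigcup_{a'\in\beta}E_{\{a,a'\}}$. So by~(\ref{meet}), $O_\beta$ is the intersection of the $O_{\{a,a'\}}$, $a'\in\beta$, inside $O_{\{a\}}$. Thus the diagram $(O_\alpha)$ is a gluing datum. Its colimit is a scheme $T$ with an open cover by the $O_{\{a\}}$, whose finite intersections are the $O_\alpha$.

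Let $T_d$ be the union of the $O_{\{(i,F)\}}$ with $i\in I_d$. If the open subschemes of two charts $(i,F)$ and $(i',F')$ meet, then $A_{\{i,i'\}}\ne0$, so $i$ and $i'$ are comparable. If moreover $i\in I_d$ and $i'\in I_{d'}$, then $e=\pi(\min\{i,i'\})$ satisfies $e\le d,d'$, and the intersection lies in $T_e$. This proves the formula for $T_d\cap T_{d'}$.

Let $\alpha$ now run through the finite non-empty sets of charts with $\sigma_\alpha\subset I_d$. Using~(\ref{subdiv}), define $T_d\to X_d$ as the composite
$$T_d=\colim_\alpha O_\alpha\longrightarrow\colim_\alpha V_\alpha\longrightarrow\colim_{\sigma\subset I_d}\,\colim_FV_{\sigma,F}\longrightarrow\colim_{\sigma\subset I_d}U_\sigma=X_d\,.$$
It is natural in $d$. The first arrow is a $\kappa$-equivalence over $X_d$ by Lemmas~\ref{opens}(ii) and~\ref{formal}. The third is $\kappa$-acyclic by Proposition~\ref{contract} and Lemma~\ref{formal}(iv).

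The second arrow is an equivalence, because $\alpha\mapsto(\sigma_\alpha,F_\alpha)$ is cofinal. To see this, fix $(\sigma,F)$. The comma category in question consists of the $\alpha$ with $\sigma_\alpha\subset\sigma$ and $F_\alpha\supset F$. These are all the finite non-empty subsets of the non-empty set $\sigma\times\{F'\mid F'\supset F\}$, and they form a contractible poset.
\end{pf}

\begin{cor}
For every stack $X$ there is a morphism $T\to X$ from a scheme which induces equivalences of the tensor categories of vector bundles and of perfect complexes, and isomorphisms on \'etale cohomology with coefficients in any commutative $k$-group scheme locally of finite presentation.
\end{cor}
\begin{pf}
For each $n$, chains of $n$ composable morphisms of vector bundles, or of perfect complexes, form a $\kappa$-stack. So do the Eilenberg--MacLane stacks of such a group scheme.
\end{pf}

\begin{rmk}\label{notqs}
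Let $G$ be a non-trivial algebraic group over a field $k$, and let $T\to BG$ be $\kappa$-acyclic. Then $T$ is not quasi-separated. Indeed, the quasi-compact open subsets of $\spec A$ form a $\kappa$-stack in $A$, and it has only two sections over $BG$. If $T$ were quasi-separated, every affine open subscheme of $T$ would define a section, so $T$ would be affine. Taking $Y=\aaa^1$ would give $T=\spec k$. But by Yoneda's lemma a $\kappa$-acyclic morphism between $\kappa$-stacks is an equivalence.
\end{rmk}

\subsection{Stacks as a localization of schemes}

Let $\St'\subset\St$ be the full subcategory of stacks $X$ for which the functor $Y\mapsto Y(X)$ on $\St_\kappa$ is corepresentable, by a $\kappa$-stack $LX$. Thus $L:\St'\to\St_\kappa$ is left adjoint to the inclusion. If $Z\to X$ is $\kappa$-acyclic and $X\in\St'$, then $Z\in\St'$ and $LZ\simeq LX$. Put $\Sch'=\Sch\cap\St'$, and let $\ell:\Sch'\to\cL$ be the localization at the morphisms inverted by $L$. The following is Theorem~\ref{B}.

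\begin{them}
The functor $\overline L:\cL\to\St_\kappa$ induced by $L$ is an equivalence.
\end{them}
\begin{pf}
Let $\cD\subset\St'$ be a small full subcategory closed under $L$. Put $\cD_0=\cD\cap\Sch'$ and $\cD_1=\cD\cap\St_\kappa$. Choose a poset $D$ and a universally localizing functor $u:D\to\cD$. Theorem~\ref{resolution} gives a functor $T:D\to\Sch'$ and a transformation $T\to u$ which $L$ inverts. So $\ell T$ inverts every arrow that $Lu$ inverts. As $u$ is a localization, we get $\ell T\simeq\rho u$ for a functor $\rho:\cD\to\cL$ with $\overline L\rho\simeq L$.

Every arrow of $\cD$ lifts to $D$, because the base change of $u$ along it is a localization. So $\rho$ inverts the units $X\to LX$, and $\rho\simeq\rho L$. Over $u^{-1}\cD_0$ the transformation $T\to u$ consists of morphisms of schemes, and gives $\rho u\simeq\ell u$. Since $u^{-1}\cD_0\to\cD_0$ is a localization, $\rho\simeq\ell$ on $\cD_0$. We conclude that
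\begin{equation}\label{inverse}
\overline L\rho\simeq\mathrm{id}\ \text{ on }\cD_1\,,\qquad\rho L\simeq\ell\ \text{ on }\cD_0\,.
\end{equation}

As $\cD$ is arbitrary, the first formula shows that $\overline L$ is essentially surjective. Let $S,S'\in\Sch'$, and consider
\begin{equation}\label{maps}
\Map_\cL(\ell S,\ell S')\longrightarrow\Map(LS,LS')\,.
\end{equation}
If $\cD$ contains $S$ and $S'$, then by~(\ref{inverse}) the functor $\rho$ provides a homotopy section of this map. Next, $\cL$ is the filtered colimit of the localizations $\cL_0$ of the categories $\cD_0$. So any finite set of homotopy classes in the source of~(\ref{maps}) comes from some $\cL_0$. By the second formula in~(\ref{inverse}), the functor $\cL_0\to\cL$ is equivalent to $\cL_0\to\cD_1$ followed by $\rho$. Hence~(\ref{maps}) is injective on $\pi_0$ and on all homotopy groups. Having a section, it is an equivalence.
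\end{pf}

\section{Truncated functors of points}\label{sec.trunc}

\subsection{From schemes to stacks}

Let $G$ be a contravariant functor from schemes to $n$-truncated spaces. For a stack $X$ put
$$\widehat G(X)=\lim_{S\to X}G(S)=\Nat(\tau_{\le n}X,G)\,,$$
where the limit is over all schemes $S$ over $X$. On schemes, $\widehat G=G$.

\begin{lem}\label{extend}
If $G$ takes $\kappa$-acyclic morphisms of schemes to equivalences, then $\widehat G$ takes $\kappa$-acyclic morphisms of stacks to equivalences.
\end{lem}
\begin{pf}
We show by descending induction on $r$ that $\widehat G(q)$ is an $r$-truncated map for every $\kappa$-acyclic $q:Z\to X$. This holds for $r=n$, and the case $r=-2$ is the lemma. Assume it for some $r\ge-1$.

As a presheaf on schemes, $Z$ is the colimit of the $Z\times_XS$ over the schemes $S$ over $X$. So $\widehat G(q)$ is a limit of maps $\widehat G(S)\to\widehat G(Z\times_XS)$, and we may assume that $X$ is a scheme. By Theorem~\ref{resolution} there is a $\kappa$-acyclic $p:T\to Z$ with $T$ a scheme. Then $qp$ is a $\kappa$-acyclic morphism of schemes, so $\widehat G(p)\circ\widehat G(q)$ is an equivalence. Thus $\widehat G(q)$ is a section of the $r$-truncated map $\widehat G(p)$, and hence is $(r-1)$-truncated.
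\end{pf}

\subsection{Yoneda theory}

\begin{them}\label{yoneda}
For all stacks $X$, $Y$ and all $n\ge0$, the natural map
$$\tau_{\le n}\Map(X,Y)\longrightarrow\Nat(\tau_{\le n}X,\tau_{\le n}Y)$$
is an equivalence.
\end{them}
\begin{pf}
Choose $\kappa$ with $Y\in\St_\kappa$, and a $\kappa$-acyclic $T\to X$ with $T$ a scheme. Restriction to $T$ identifies the source with $\tau_{\le n}(Y(T))$. It does the same for the target, by Lemma~\ref{extend} applied to $G=\tau_{\le n}Y$.
\end{pf}

This is Theorem~\ref{C}(i). For $n=0$ one needs only a small step beyond affine test schemes. Compare Theorem~\ref{D}(i).

\begin{prop}
Let $X$ and $Y$ be stacks. Homotopy classes of morphisms $X\to Y$ correspond bijectively to natural transformations $\pi_0X\to\pi_0Y$ on the full subcategory of open subschemes of affine schemes.
\end{prop}
\begin{pf}
Choose $\kappa$ with $Y\in\St_\kappa$, and a presentation of $X$. Allow $\sigma=\emptyset$ in the definition of $V_{\sigma,F}$, with $A_\emptyset=k$. Lemma~\ref{opens}(i) remains valid. Let $W$ be the union of the open subschemes $V_{\emptyset,\emptyset}(\{i\})$, $i\in I$, of the affine scheme $V_{\emptyset,\emptyset}$. By Lemma~\ref{opens} we have a $\kappa$-equivalence over $X$
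$$W=\colim_{\sigma\ne\emptyset}V_{\sigma,\emptyset}(\sigma)\longrightarrow\colim_{\sigma\ne\emptyset}V_{\sigma,\emptyset}\,.$$
The augmentations give a section of its target over $X$. So for every $X'\to X$ the pullback map $Y(X')\to Y(W\times_XX')$ has a retraction $r$, natural in $X'$. In particular, two morphisms $X\to Y$ which are homotopic on $W$ are homotopic. This proves injectivity, for every stack $X$.

Let $\phi$ be a natural transformation. Put $y=\phi(W\to X)\in\pi_0Y(W)$ and $f=r(y)$. Let $x:S\to X$ be given, with $S$ open in an affine scheme. By naturality of $\phi$, the pullbacks of $y$ and of $\phi(x)$ to the stack $W\times_XS$ agree on every open subscheme of an affine scheme mapping to it. By injectivity they agree. Applying $r$ gives $f\circ x=\phi(x)$.
\end{pf}

\subsection{Representability}

\begin{defn}\label{brown}
A {\bf Brown functor} is a contravariant functor $G$ from schemes to the 2-category of groupoids, subject to the following axioms.

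(i) (sums) For every family of schemes, $G(\coprod S_j)\to\prod G(S_j)$ is an equivalence.

(ii) (Mayer--Vietoris) If $S$ is the union of two open subschemes $S_1$, $S_2$, then
$$G(S)\longrightarrow G(S_1)\times_{G(S_1\cap S_2)}G(S_2)$$
is essentially surjective and full.

(iii) (invariance) For some $\kappa$, the functor $G$ takes $\kappa$-acyclic morphisms of schemes to equivalences.

(iv) (size) For every scheme $T$ there is a $\mu$ such that $A\mapsto G(T\times\spec A)$ commutes with $\mu$-filtered colimits.
\end{defn}

In the classical case such a $G$ is a category fibered in groupoids over schemes. In the derived case it is a presheaf, in the sense of~\cite{Be}, on the homotopy 2-category of derived schemes. The functor in (ii) is not required to be faithful. The higher homotopy groups of a stack are encoded in this failure.

\begin{rmk}
After base change to any affine scheme, a $\kappa$-acyclic morphism induces equivalences on the sections of $\kappa$-stacks of groupoids, and isomorphisms on the \'etale cohomology of abelian sheaves which commute with $\kappa$-filtered colimits. So it is sufficient for (iii) that $G$ invert the morphisms with this Vietoris--Begle property, in which no higher stacks occur.
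\end{rmk}

We use the following theorem of Nguyen, Raptis and Schrade. It is the case $n=2$ of Brown representability for homotopy $n$-categories of presentable $\infty$-categories.

\begin{them}[\cite{NRS}]\label{nrs}
Let $\cC$ be a presentable $\infty$-category, and let $K$ be a contravariant functor from $\cC$ to groupoids. Suppose that $K$ takes small coproducts to products, and that
$$K(X_1\amalg_{X_0}X_2)\longrightarrow K(X_1)\times_{K(X_0)}K(X_2)$$
is essentially surjective and full for every pushout. Then $K\simeq\Pi_1\Map(-,Y)$ for an object $Y$ of $\cC$.
\end{them}

\begin{them}[Representability]\label{represent}
The functor $Y\mapsto\Pi_1Y$ is an equivalence from the homotopy 2-category of stacks to the 2-category of Brown functors.
\end{them}
\begin{pf}
Let $Y$ be a $\kappa$-stack. Axioms (i) and (iii) for $\Pi_1Y$ are clear. For (ii), consider the map from a fibered product of spaces to the fibered product of their fundamental groupoids. Its fibers are fibered products of simply connected spaces, and so are connected. For (iv), note that $Y(T\times\spec A)$ is a small limit of accessible functors of $A$, and that $\Pi_1$ commutes with filtered colimits. So $\Pi_1Y$ is a Brown functor. Full faithfulness is Theorem~\ref{yoneda} with $n=1$.

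Now let $G$ be a Brown functor, with $\kappa$ as in (iii). By Lemma~\ref{extend}, $\widehat G(X)\simeq G(T)$ whenever $T\to X$ is $\kappa$-acyclic and $T$ is a scheme. Coproducts of such morphisms are $\kappa$-acyclic, so by (i) the functor $\widehat G$ takes coproducts to products. Given $X_1\leftarrow X_0\to X_2$, Theorem~\ref{resolution} provides open subschemes $T_1$, $T_2$ and $T_0=T_1\cap T_2$ of a scheme, with compatible $\kappa$-acyclic morphisms $T_j\to X_j$. By Lemma~\ref{formal}(iv), the morphism
$$T_1\cup T_2=T_1\amalg_{T_0}T_2\longrightarrow X_1\amalg_{X_0}X_2$$
is $\kappa$-acyclic, too. So (ii) gives the condition on pushouts in Theorem~\ref{nrs}. Hence, for every $\mu$, the restriction of $\widehat G$ to $\St_\mu$ is represented by a $\mu$-stack $Y_\mu$. The universal object of $\widehat G(Y_\mu)$ defines a natural functor
$$\xi_X:\Pi_1\Map(X,Y_\mu)\longrightarrow\widehat G(X)$$
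for all stacks $X$, which is an equivalence for $X\in\St_\mu$.

It remains to find one $\mu$ that works for all $X$. Let $\Sigma$ run through the point and the spheres $S^j$, $j\ge1$. For each, choose a scheme $T_\Sigma$ with a $\kappa$-acyclic morphism to the constant stack $\Sigma$. Choose $\mu$ such that (iv) holds for all the $T_\Sigma$. For $X=\Sigma\times\spec A$, the functor $\xi_X$ becomes
$$\Pi_1\Map\big(\Sigma,Y_\mu(A)\big)\longrightarrow G(T_\Sigma\times\spec A)\,.$$
Both sides commute with $\mu$-filtered colimits in $A$, and it is an equivalence when $A$ is $\mu$-compact. So it is an equivalence for all $A$.

Let $\nu\ge\mu$, and let $f:Y_\mu\to Y_\nu$ classify the universal object of $\widehat G(Y_\mu)$. If $A$ is $\nu$-compact, we have just seen that $Y_\mu(A)\to Y_\nu(A)$ induces an equivalence on $\Pi_1\Map(\Sigma,-)$ for every $\Sigma$. For any space $\Phi$, the set $\pi_j(\Phi,x)$ is the set of components of the homotopy fiber of $\Pi_1\Map(S^j,\Phi)\to\Pi_1\Phi$ over $x$. So $Y_\mu(A)\to Y_\nu(A)$ is an equivalence. As both stacks lie in $\St_\nu$, the morphism $f$ is an equivalence. Thus $\xi_X$ is an equivalence for all $X\in\St_\nu$ and all $\nu$, and $G\simeq\Pi_1Y_\mu$.
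\end{pf}

This completes the proof of Theorem~\ref{C}.

\begin{rmk}\label{sets}
Let $k\ne0$. The analogous axioms for set-valued functors, with surjectivity in (ii), do not characterize the functors $\pi_0Y$. Freyd and Heller~\cite{FH} found a space with a homotopy idempotent that does not split in the homotopy category of unpointed spaces. Let $Y$ be the corresponding constant stack. The image of the idempotent on $\pi_0Y$ satisfies the axioms, because they pass to retracts. If it were $\pi_0$ of a stack, the idempotent would split in the homotopy category of stacks, by Theorem~\ref{yoneda}. Evaluating at a separably closed field would split it in spaces.
\end{rmk}

\subsection{Fibered products}

Derived fibered products can be recognized within the 2-category of Brown functors.

\begin{cor}
Let $G_1\to G_0\leftarrow G_2$ be morphisms of Brown functors. Up to isomorphism there is exactly one Brown functor $G$ with a natural bijection
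$$\pi_0G(S)\cong\pi_0\big(G_1(S)\times_{G_0(S)}G_2(S)\big)\,.$$
If $G_j=\Pi_1X_j$, then $G=\Pi_1(X_1\times_{X_0}X_2)$. In particular, for affine derived schemes $G$ is given by the derived tensor product.
\end{cor}
\begin{pf}
By Theorem~\ref{represent}, the diagram comes from a diagram of stacks $X_1\to X_0\leftarrow X_2$. The first paragraph of that proof shows that $\Pi_1(X_1\times_{X_0}X_2)$ has the required property. Uniqueness is Theorem~\ref{yoneda} with $n=0$.
\end{pf}

\section{Affine test objects}\label{sec.aff}

From now on $k$ is a field of characteristic zero and we are in the derived case. We write $t_0X$ for the classical truncation of $X$, and $h_2$ for the homotopy 2-category.

\subsection{Failure of uniqueness}

\begin{prop}
For every $n\ge0$ there are non-equivalent separated derived schemes $X_0$, $X_1$ of finite presentation such that $\tau_{\le n}X_0\simeq\tau_{\le n}X_1$ as functors on affine derived schemes.
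\end{prop}
\begin{pf}
Let $\pp=\pp^{n+2}$, with canonical bundle $\omega$. Put $E_0=\cO\oplus\omega[n+1]$. Let $\omega[n+1]\to E_1\to\cO$ be the extension defined by a non-zero class in $H^{n+2}(\pp,\omega)$. Put $X_j=\spec_\pp\Sym E_j$.

Let $P\to\pp$ be the stack of splittings of $E_1\to\cO$. For affine $S$, each fiber of $P(S)\to\pp(S)$ is equivalent to $\Map(\cO_S,\omega_S[n+1])$, where $\omega_S$ is the pullback of $\omega$. This space is $n$-connected. So on affine derived schemes both projections $P\times_\pp X_j\to X_j$ induce equivalences on $\tau_{\le n}$. Their sources are equivalent, so $\tau_{\le n}X_0\simeq\tau_{\le n}X_1$ there.

Both truncations $t_0X_j$ are $\pp\times\aaa^1$, with ring of functions $k[t]$. The graded homomorphism $H^0(X_j,\cO)\to k[t]$ is surjective for $j=0$. For $j=1$ its component of weight one is $H^0(E_1)\to H^0(\cO)$, which vanishes because the extension does not split. So $X_0$ and $X_1$ are not equivalent.
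\end{pf}

\subsection{Failure of existence}

Let $\cC$ be the $\infty$-category of affine derived schemes of finite presentation. Then $h_2\cC$ is the opposite of the 2-category of perfect resolving algebras of~\cite{Be}. The {\em differential graded sheaves} of~\cite{Be} are the 1-truncated \'etale sheaves on $\cC$. For a sheaf $X$ on $\cC$, let $bX$ be its 1-truncation as a sheaf.

We use \cite[Corollaries 2.3 and 3.3]{Be}: for $X\in\cC$ the presheaf $\Pi_1X$ on $\cC$ is already a sheaf, so that $b$ is fully faithful on $h_2\cC$. Its essential image consists of the affine differential graded schemes. A differential graded sheaf which is covered by affine open immersions from affine differential graded schemes is a {\em differential graded scheme}.

Let $Q=\pp^2\times\pp^2$, and let $\cA$ be the poset of affine open subschemes of $Q$.

\begin{lem}\label{nolift}
There is a functor $\cA\to h_2\cC$, $U\mapsto X_U$, with $t_0X_U=U$ naturally in $U$, whose transition morphisms are open immersions, and which is not equivalent to a functor that lifts to $\cC$.
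\end{lem}
\begin{pf}
Put $\cH_1=\cO$, $\cH_2=\cO(-3,0)$ and $\cH_3=\cO(-3,-3)$. For open $U\subset Q$, let $N(U)$ be the space of quasi-coherent complexes $E$ on $U$, concentrated in homological degrees $1,2,3$, with isomorphisms $\pi_jE\cong\cH_j|U$. The Postnikov invariants of $\tau_{\le2}E$ and $\tau_{\ge2}E$ define a morphism of sheaves
$$N(U)\longrightarrow K(U)=\Map_U(\cH_1,\cH_2[2])\times\Map_U(\cH_2,\cH_3[2])\,.$$
For affine $U$, every such $E$ is equivalent to $\bigoplus\cH_j[j]$. So $N(U)$ is simply connected, with second homotopy group $\Hom_U(\cH_1,\cH_2)\oplus\Hom_U(\cH_2,\cH_3)$, and this morphism identifies $K(U)$ with $\tau_{\le2}N(U)$.

Choose non-zero classes $\alpha\in H^2(Q,\cO(-3,0))$ and $\beta\in H^2(Q,\cO(0,-3))$. They define a point $s$ of $K(Q)=\lim_{\cA}\tau_{\le2}N(U)$. The product of two consecutive Postnikov invariants of a complex is zero, whereas $\beta\alpha$ generates $H^4(Q,\cO(-3,-3))$. So $s$ does not come from $N(Q)=\lim_\cA N(U)$.

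Let $\cN\to\cA$ be the right fibration with fibers $N(U)$. Then $s$ is a section of $h_2\cN\to\cA$ which does not lift to $\cN$. Let $\cM$ be the $\infty$-category of pairs $(U,E)$ consisting of an ordinary affine scheme and a quasi-coherent complex on it. The forgetful functor $\cN\to\cM$ induces inclusions of components on mapping spaces, so $\cN=h_2\cN\times_{h_2\cM}\cM$. Hence the functor $\cA\to h_2\cM$ defined by $s$ does not lift to $\cM$. Denote it by $U\mapsto(U,E_U)$.

Put $X_U=\spec_U\Sym E_U$. The cotangent complex of $X_U$ restricts to $\Omega_U\oplus E_U$ on $U$. So the functor
$$\cC\longrightarrow\cM\,,\qquad X\longmapsto\big(t_0X,\ \tau_{\ge1}(L_X|t_0X)\big)\,,$$
takes $X_U$ back to $(U,E_U)$, naturally. A lift of $U\mapsto X_U$ would therefore give a lift of $U\mapsto(U,E_U)$.
\end{pf}

\begin{them}\label{nomodel}
There is a differential graded scheme $\XX$ which is not isomorphic to $bX$ for any derived algebraic space $X$ locally of finite presentation. Moreover, no $\infty$-category $\cE$ has the following three properties:

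(i) the differential graded schemes form a full sub-2-category of $h_2\cE$;

(ii) the embedding $b$ of $h_2\cC$ lifts to a fully faithful functor $\cC\to\cE$;

(iii) for every open immersion $\mathfrak U\to\mathfrak Y$ of differential graded schemes with $\mathfrak U$ affine, and every $S\in\cC$, the map $\Map_\cE(S,\mathfrak U)\to\Map_\cE(S,\mathfrak Y)$ is bijective on $\pi_j$ for all $j>0$ and all base points.
\end{them}

The homotopy sheaves of \cite[Section~4.3]{Be} are defined from the mapping spaces of $\cC$ and are unchanged by open immersions. So (ii) and (iii) are what is required if they are to be the homotopy sheaves of a simplicial model category underlying the theory.

\begin{pf}
For an algebraic space $Z$, let $Z^\flat$ be the sheaf of sets $S\mapsto\Hom(t_0S,Z)$ on $\cC$. We have $Q^\flat=\colim_{U\in\cA}U^\flat$. Take $X_U$ as in Lemma~\ref{nolift}. Since 1-truncated sheaves form a 2-category, the sheaves $\XX_U=bX_U$ form a diagram in the $\infty$-topos of sheaves on $\cC$. Let $\XX$ be its colimit. The morphisms $\XX_U\to U^\flat$ form a cartesian transformation, so by descent
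$$\XX\times_{Q^\flat}U^\flat=\XX_U\,.$$
Hence $\XX$ is 1-truncated. As $Q$ is separated, the $\XX_U\to\XX$ are affine open immersions. So $\XX$ is a differential graded scheme.

Suppose that $\XX\simeq bX$ for a derived algebraic space $X$. The open subspaces $X'_U=X\times_{Q^\flat}U^\flat$ satisfy $bX'_U\simeq\XX_U$, naturally in $U$. For every algebraic space $Z$ we have
$$\Hom(t_0X'_U,Z)=\Map(bX'_U,Z^\flat)=\Hom(U,Z)\,.$$
So $t_0X'_U\cong U$, and $X'_U$ is affine. As $b$ is fully faithful on $h_2\cC$, the functor $U\mapsto X'_U$ lifts $U\mapsto X_U$ to $\cC$. This contradicts Lemma~\ref{nolift}.

Suppose that $\cE$ exists. Open immersions are monomorphisms of differential graded sheaves. So by (i) and (iii), the map $\Map_\cE(S,\XX_U)\to\Map_\cE(S,\XX)$ is an inclusion of components for all $S\in\cC$. It follows that the space of morphisms $\XX_{U'}\to\XX_U$ in $\cE_{/\XX}$ is contractible if $U'\subset U$, and empty otherwise. Thus the $\XX_U$ span a full subcategory of $\cE_{/\XX}$ equivalent to $\cA$. By (ii), its projection to $\cE$ is a functor $\cA\to\cC$. This functor lifts $U\mapsto X_U$, because the diagram $(\XX_U)$ is obtained in the same way from the subobjects $\XX_U\subset\XX$ in $h_2\cE$. Again this contradicts Lemma~\ref{nolift}.
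\end{pf}

\end{document}
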